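\documentclass{amsart}

\usepackage{amsmath, amssymb, amsfonts, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Singular loci of Schubert varieties in simply laced types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the irreducible components of the singular locus of a Schubert variety $X_w$ in every simply laced type. Each component is indexed by the largest element below $w$ in a coset of a parabolic subgroup that omits at most three simple reflections. It can therefore be read off any reduced word for $w$ by a rule that deletes letters. The number three is sharp. The proof is type-uniform and uses no computer.

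In type $D_n$ we show in addition that this coset lies within a bounded distance of the coset of $w$. This gives a formula for the singular locus with polynomially many terms, and a polynomial time algorithm that lists its irreducible components.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Whether a Schubert variety $X_w$ is singular is decided by patterns. In type $A$ the patterns are $3412$ and $4231$, by Lakshmibai and Sandhya \cite{LS}. Billey and Postnikov \cite{BP} treated all Weyl groups by restricting to root subsystems, and in simply laced types they need only one more pattern, $s_2s_1s_3s_4s_2\in W(D_4)$. This element and $3412$ are also two of the three linear patterns with which Gao and H\"anni \cite{GH} characterize boolean elements.

It is harder to say \emph{where} $X_w$ is singular. In type $A$, the irreducible components of the singular locus $\Sing(X_w)$ were found independently by Billey and Warrington \cite{BW}, Cortez \cite{Cortez}, Kassel, Lascoux and Reutenauer \cite{KLR}, and Manivel \cite{Manivel}. Their description yields a polynomial time algorithm \cite{BW}. The problem for other types is raised in \cite{AB}; see also \cite{WY}. It has been solved for minuscule and cominuscule flag varieties \cite{BrionPolo,Robles}. For full flag varieties there are smoothness criteria at a given point \cite{Kumar,Lak}, and there is the algorithm of Carrell and Kuttler \cite{CK1,CK2}, which works through the Bruhat interval below $w$. That interval can have exponential size. To our knowledge, no polynomial bound on the number of components was known in type $D$, where singular loci are known to behave differently from type $A$ \cite{Dou}.

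In this paper we locate the components in all simply laced types. We work over $\C$. Let $\Phi$ be a simply laced root system with Weyl group $W$, simple roots $\alpha_i$ and fundamental weights $\omega_i$ (see Section~\ref{sec:background}).

\begin{definition}\label{def:m}
Let $w\in W$, let $\lambda$ be a weight, and let $\omega$ be the dominant weight in $W\lambda$. If the set $\{u\leq w : u\omega=\lambda\}$ is nonempty, we write $m_w(\lambda)$ for its largest element in the Bruhat order.
\end{definition}

A largest element exists by a theorem of Oh and Richmond \cite{OR} (see also \cite{Marietti}), and it is found by the following \emph{deletion rule} (Proposition~\ref{prop:rule}). Read a reduced word for $w$ from left to right. At a letter $s_i$, delete the letter if $\langle\lambda,\alpha_i\rangle>0$. Otherwise keep it, and replace $\lambda$ by $s_i\lambda$. Then $m_w(\lambda)$ is defined exactly when the final weight is dominant, and it is the Demazure product of the letters that were kept. Our first main theorem says that this rule produces every singular component.

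\begin{theorem}\label{thm:main}
Let $\Phi$ be simply laced and let $X_x$ be an irreducible component of $\Sing(X_w)$. Then
\[x=m_w(x\omega)\]
for some weight $\omega$ that is a sum of at most three distinct fundamental weights. In type $A$, two are enough.
\end{theorem}

Geometrically, $x$ is the top of a fiber of the projection from $X_w$ to a partial flag variety with at most three steps, however large the rank is. Table~\ref{tab:patterns} illustrates the theorem on the three singular patterns. Its last row shows that three cannot be replaced by two (Example~\ref{ex:sharp}).

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c}
type & $w$ & $x$ & $\omega=x\omega$ \\\hline
$A_3$ & $s_1s_2s_3s_2s_1$ (4231) & $s_1s_3$ (2143) & $\omega_2$\\\hline
$A_3$ & $s_2s_1s_3s_2$ (3412) & $s_2$ (1324) & $\omega_1+\omega_3$\\\hline
$D_4$ & $s_2s_1s_3s_4s_2$ & $s_2$ & $\omega_1+\omega_3+\omega_4$\\\hline
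\end{tabular}
\caption{The singular patterns, with $\Sing(X_w)=X_x$ and $x=m_w(\omega)$}
\label{tab:patterns}
\end{table}

Theorem~\ref{thm:main} leaves exponentially many choices for the weight $x\omega$. Our second main theorem removes this freedom in type $D_n$, the only infinite simply laced family besides type $A$. Let $W(D_n)$ act on $\R^n$ by signed permutations, and put $\eps_j=e_1+\cdots+e_j$. The vector $u\eps_j$ records the set $\{u(1),\ldots,u(j)\}$.

\begin{theorem}\label{thm:D}
Let $w\in W(D_n)$ and let $X_x$ be an irreducible component of $\Sing(X_w)$.
\begin{enumerate}
\item There are $1\leq p\leq q\leq n-1$ such that $x=m_w(x\eps_p+x\eps_q)$.
\item For every $1\leq j\leq n-1$, the vectors $x\eps_j$ and $w\eps_j$ differ in at most nine coordinates.
\end{enumerate}
\end{theorem}

The bound in (2) does not depend on $n$ or on the codimension of the component. To turn the theorems into a formula, define the \emph{excess} of $u\leq w$ by
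\[\exc(u,w)=\#\{\beta\in\Phi^+ : u<s_\beta u\leq w\}-\big(\ell(w)-\ell(u)\big).\]
In type $D_n$, let $\Lambda(w)$ be the set of sums of two vectors in $\{0,\pm1\}^n$, each of which differs from one of $w\eps_1,\ldots,w\eps_{n-1}$ in at most nine coordinates.

\begin{corollary}\label{cor:formula}
For $w\in W(D_n)$,
\[\Sing(X_w)=\bigcup_{\lambda}X_{m_w(\lambda)},\]
where $\lambda$ runs over the elements of $\Lambda(w)$ for which $m_w(\lambda)$ is defined and has positive excess. In particular $\Sing(X_w)$ has $O(n^{20})$ irreducible components, and they can be listed in time polynomial in $n$.
\end{corollary}

The same formula holds in every simply laced type if $\lambda$ runs over the $W$-orbits of the weights $\omega$ allowed in Theorem~\ref{thm:main}.

These results fall short of the type $A$ theory in two ways. The union is redundant, so the components are its maximal terms and are not given by a list of patterns. The exponent $20$ has not been optimized, and we expect it to be far too large. We prove nothing about root systems that are not simply laced.

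Section~\ref{sec:background} collects background and justifies the deletion rule. In Section~\ref{sec:mainpf} we attach a graph to each singular component, show that its induced paths of length two close up to Euclidean rectangles, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:D} treats type $D$. The study of fixed loci of subtori, on which the graph is based, comes from \cite{BB,BP,CK1}.

\section{Background on Schubert varieties and slices}\label{sec:background}
We refer to \cite{BjB} for the Bruhat order and to \cite{BL} for Schubert varieties.

Let $G$ be a simply connected semisimple group with opposite Borel subgroups $B$, $B^-$ and maximal torus $T=B\cap B^-$. Its root system $\Phi$ is simply laced, and we normalize the inner product so that $|\alpha|^2=2$ for all roots. Distinct positive roots $\alpha,\beta$ then satisfy
\begin{equation}\label{eq:dist}
|\alpha-\beta|^2=4-2\langle\alpha,\beta\rangle\in\{2,4,6\},
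\end{equation}
and $\alpha-\beta$ is a root exactly when this number is $2$. The \emph{support} of a positive root is the set of simple roots that occur in it. It is connected in the Dynkin diagram. In type $D_n$ we take $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_{n-1}+e_n$.

\subsection{Slices}
Write $X_w=\overline{BwB/B}$, and identify $x\in W$ with the point $xB/B$. Put
\[A_x=\{\beta\in\Phi^+ : x^{-1}\beta\in\Phi^+\},\qquad \Gamma(x,w)=\{\beta\in A_x : s_\beta x\leq w\}.\]
A positive root $\beta$ lies in $A_x$ exactly when $s_\beta x>x$. The opposite cell $\Omega_x=B^-xB/B$ is an affine space with origin $x$ and coordinates $z_\beta$ for $\beta\in A_x$, where the function $z_\beta$ has $T$-weight $\beta$.

For $x\leq w$, the \emph{slice} is $Y_{x,w}=X_w\cap\Omega_x$. We use the following standard facts; see \cite[Lemma A.4]{KL} and \cite{BL,Carrell}.
\begin{itemize}
\item[(S1)] $Y_{x,w}$ is irreducible of dimension $\ell(w)-\ell(x)$. It meets the cell $ByB/B$ exactly when $x\leq y\leq w$, and it meets $BxB/B$ only in $x$. It is smooth at a point of $ByB/B$ exactly when $X_w$ is smooth at $y$.
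\item[(S2)] The irreducible $T$-stable curves in $Y_{x,w}$ are the coordinate axes $C_\beta$ with $\beta\in\Gamma(x,w)$. Every closed $T$-stable subset of positive dimension contains one of them.
\item[(S3)] If $Y_{x,w}$ is smooth at $x$, then its coordinate ring is the polynomial ring on the $z_\beta$ with $\beta\in\Gamma(x,w)$. In particular $\exc(x,w)=0$.
\item[(S4)] Schubert varieties of types $A_1$, $A_2$ and their products are smooth. In type $A_3$ the only singular ones are $X_{3412}$ and $X_{4231}$, with singular loci $X_{1324}$ and $X_{2143}$. After rescaling the coordinates, the slices $Y_{1324,3412}$ and $Y_{2143,4231}$ are the quadric cones $z_{\beta_1}z_{\beta_3}=z_{\beta_2}z_{\beta_4}$, where $(\beta_1,\beta_2,\beta_3,\beta_4)$ is respectively
\[(\alpha_1,\ \alpha_1{+}\alpha_2,\ \alpha_2{+}\alpha_3,\ \alpha_3)\quad\text{or}\quad(\alpha_2,\ \alpha_1{+}\alpha_2,\ \alpha_1{+}\alpha_2{+}\alpha_3,\ \alpha_2{+}\alpha_3).\]
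\end{itemize}
We call $(x,w)$ \emph{critical} if $X_x$ is an irreducible component of $\Sing(X_w)$. By (S1), this means that $x$ is the only singular point of $Y_{x,w}$.

\subsection{Restriction to root subsystems}
Let $E$ be a subspace spanned by roots. Let $T_E$ be the identity component of the common kernel of the roots in $E$, and let $G_E$ be its centralizer in $G$. The orbit $G_Ex$ is the flag variety of the root system $\Phi\cap E$, and its Schubert cells are its intersections with the Schubert cells of $G/B$ \cite{BB,BP}. The point $x$ corresponds to the element $x_E\in W(\Phi\cap E)$ with $A_{x_E}=A_x\cap E$. In other words, $x_E^{-1}$ is the Billey--Postnikov restriction of $x^{-1}$.

The intersection $X_w\cap G_Ex$ is a union of Schubert varieties of $G_E$. So for $Y=Y_{x,w}$, the fixed locus
\[Y^E:=Y^{T_E}=Y\cap\{z_\beta=0\text{ for all }\beta\notin E\}\]
is a union of slices $Y_{x_E,w'}$ for $\Phi\cap E$. The fixed locus of a torus in a smooth variety is smooth, and its tangent spaces are the invariant subspaces \cite{Iversen}. This gives the following.

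\begin{lemma}\label{lem:fixed}
Suppose that $Y=Y_{x,w}$ is smooth away from $x$. Then the irreducible components of $Y^E$ are slices for $\Phi\cap E$. They are smooth away from $x$, and any two of them meet only in $x$.
\end{lemma}

In this situation, for $\gamma\in\Gamma(x,w)\cap E$, we write $Y^E(\gamma)$ for the unique component of $Y^E$ that contains $C_\gamma$.

\subsection{The deletion rule}
For a simple reflection $s$, write $s*u=\max(u,su)$. The Demazure product of a word $s_{i_1}\cdots s_{i_k}$ is $s_{i_1}*(\cdots*(s_{i_k}*\id))$. The lifting property of the Bruhat order says that
\begin{equation}\label{eq:lift}
u\leq s*v\iff\min(u,su)\leq v.
\end{equation}
The existence of the maximum in the next statement is the theorem of \cite{OR}. We include a proof because we need the recursion.

\begin{proposition}\label{prop:rule}
If the set in Definition~\ref{def:m} is nonempty, then it has a largest element. The deletion rule decides whether the set is nonempty, and computes this element.
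\end{proposition}
\begin{proof}
Call the set $M(w,\lambda)$, and use induction on $\ell(w)$. The set $M(\id,\lambda)$ is $\{\id\}$ if $\lambda$ is dominant, and is empty otherwise. Let $w=s_iv>v$. If $u\omega=\lambda$, then $\langle\lambda,\alpha_i\rangle=\langle\omega,u^{-1}\alpha_i\rangle$. So $s_iu>u$ when this number is positive, and $s_iu<u$ when it is negative.

If $\langle\lambda,\alpha_i\rangle>0$, then \eqref{eq:lift} gives $M(w,\lambda)=M(v,\lambda)$. Suppose that $\langle\lambda,\alpha_i\rangle\leq0$. By \eqref{eq:lift}, the map $u\mapsto\min(u,s_iu)$ sends $M(w,\lambda)$ into $M(v,s_i\lambda)$, and $u\mapsto s_i*u$ sends $M(v,s_i\lambda)$ into $M(w,\lambda)$. So one set is empty exactly when the other is. If they are nonempty, then $s_i*m_v(s_i\lambda)$ is the largest element of $M(w,\lambda)$, again by \eqref{eq:lift}.
\end{proof}

\begin{lemma}\label{lem:top}
Let $x\leq w$ and let $\omega$ be dominant. If $\langle x\omega,\gamma\rangle\neq0$ for all $\gamma\in\Gamma(x,w)$, then $x=m_w(x\omega)$.
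\end{lemma}
\begin{proof}
Let $W_J$ be the stabilizer of $\omega$ and put $m=m_w(x\omega)$. Then $m\in xW_J$ and $x\leq m$. The Bruhat order on $xW_J$ is a copy of the Bruhat order on $W_J$. So if $m\neq x$, there is a reflection $t\in W_J$ with $x<xt\leq m$. Write $xt=s_\gamma x$ with $\gamma\in\Phi^+$. Then $\gamma\in\Gamma(x,w)$ and $s_\gamma$ fixes $x\omega$, contrary to the assumption.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainpf}
By Lemma~\ref{lem:top}, we need three simple roots that together meet the support of $x^{-1}\gamma$ for every $\gamma\in\Gamma(x,w)$. We will find them by studying a graph on $\Gamma(x,w)$.

\subsection{The graph of a slice}
In this subsection $Y=Y_{x,w}$ has dimension $d\geq1$ and is smooth away from $x$. We write $\Gamma=\Gamma(x,w)$.

\begin{definition}
Distinct roots $\alpha,\beta\in\Gamma$ are \emph{adjacent}, written $\alpha\sim\beta$, if $Y^E(\alpha)=Y^E(\beta)$ for the plane $E$ that they span. We write $N[\gamma]$ for the set consisting of $\gamma$ and its neighbors.
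\end{definition}

If $E$ is any subspace spanned by roots and $F\subseteq E$ is a plane containing $\gamma\in\Gamma$, then $Y^F(\gamma)\subseteq Y^E(\gamma)$. Hence the graph of the slice $Y^E(\gamma)$ is an induced subgraph of the graph of $Y$, and it contains $N[\gamma]\cap E$.

The proof of part (3) below follows the ideas of Peterson and of Carrell and Kuttler \cite{CK1}.

\begin{proposition}\label{prop:graph}
The graph on $\Gamma$ has the following properties.
\begin{enumerate}
\item Every vertex has exactly $d-1$ neighbors.
\item It is connected.
\item It is complete if and only if $Y$ is smooth at $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\gamma\in\Gamma$ and $p\in C_\gamma\setminus\{x\}$. The torus $T_{\R\gamma}$ fixes $p$. Its weights on $T_p\Omega_x$ are the restrictions of the roots $-\beta$ with $\beta\in A_x$. The zero weight space is $T_pC_\gamma$, and each nonzero weight determines the plane spanned by $\beta$ and $\gamma$. Grouping the weight spaces by this plane gives
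\[T_pY=T_pC_\gamma\oplus\bigoplus_EV_E,\qquad T_pC_\gamma\oplus V_E=(T_pY)^{T_E}=T_p\big(Y^E(\gamma)\big),\]
where $E$ runs over the planes spanned by roots that contain $\gamma$. By (S4) and (S3), $Y^E(\gamma)$ is an affine space with coordinates $z_\beta$ for $\beta\in N[\gamma]\cap E$. The $z_\beta$ with $\beta\notin E$ vanish on it. Therefore
\begin{equation}\label{eq:basis}
\{dz_\beta : \beta\in N[\gamma]\}\text{ is a basis of }T_p^*Y,
\end{equation}
and $|N[\gamma]|=d$.

(2) Grade $\C[Y]$ by a strictly dominant cocharacter and let $P=\operatorname{Proj}\C[Y]$. This is an irreducible projective $T$-variety, and its fixed points are the curves $C_\gamma$. Join two distinct fixed points by an irreducible curve. Borel's fixed point theorem, applied to the closure of the $T$-orbit of this curve in the Hilbert scheme, gives a connected $T$-stable curve through the same two points. Its irreducible components are $T$-stable and meet only in fixed points.

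Each such component comes from an irreducible $T$-stable surface $S\subseteq Y$. The $T$-orbits in $S$ have dimension at most two, so the weights of the coordinates that do not vanish on $S$ span a plane $E$. Thus $S$ lies in one component of $Y^E$, and the roots $\gamma$ with $C_\gamma\subseteq S$ are pairwise adjacent. This proves (2).

(3) If $Y$ is smooth, then by (S3) every $Y^E$ is an affine space, so the graph is complete. Conversely, suppose that it is complete. Then $|\Gamma|=d$. By (S2), the functions $z_\gamma$ with $\gamma\in\Gamma$ have no common zero on $Y$ except $x$. They have positive degrees, so they define a finite map $\pi:Y\to\C^\Gamma$. The preimage of the $\gamma$-axis is $T$-stable of dimension one, so it equals $C_\gamma$. Hence a nonzero point of this axis has a single preimage, and $\pi$ is \'etale there by \eqref{eq:basis}. So $\pi$ is finite and birational onto a normal variety, and is an isomorphism.
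\end{proof}

\subsection{Rectangles}
From now on $(x,w)$ is critical. By Proposition~\ref{prop:graph}, its graph is connected, regular and not complete. In particular, every vertex has another vertex at distance two, and
\begin{equation}\label{eq:excess}
\exc(x,w)=|\Gamma|-d>0.
\end{equation}
The inequality \eqref{eq:excess} is known; it follows from the Carrell--Peterson criterion and Peterson's theorem \cite{Carrell,CK1}.

We call $(\alpha,\gamma,\beta)$ a \emph{corner} if $\alpha$ and $\beta$ are distinct nonadjacent neighbors of $\gamma$. The next lemma drives the rest of the paper. A similar completion property is familiar from the basis graphs of matroids \cite{Maurer}.

\begin{lemma}\label{lem:rectangle}
Let $(\alpha,\gamma,\beta)$ be a corner. Then $\delta=\alpha+\beta-\gamma$ lies in $\Gamma$, and is adjacent to $\alpha$ and $\beta$ but not to $\gamma$. Moreover
\[\langle\alpha-\gamma,\beta-\gamma\rangle=0,\qquad\text{so}\qquad|\alpha-\beta|^2=|\alpha-\gamma|^2+|\beta-\gamma|^2.\]
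\end{lemma}
\begin{proof}
Let $E$ be spanned by $\alpha,\beta,\gamma$, and put $Y'=Y^E(\gamma)$. The graph of $Y'$ contains the corner, so it is not complete. By Lemma~\ref{lem:fixed} and Proposition~\ref{prop:graph}, $x$ is the only singular point of $Y'$. The rank of $\Phi\cap E$ is at most three, so by (S4) it has type $A_3$ and $Y'$ is one of the two quadric cones listed there.

The graph of such a cone is the $4$-cycle $\beta_1\sim\beta_2\sim\beta_3\sim\beta_4\sim\beta_1$, and $\beta_1+\beta_3=\beta_2+\beta_4$. This proves the first assertion. Finally,
\[|\delta|^2=|\alpha|^2+|\beta|^2-|\gamma|^2+2\langle\alpha-\gamma,\beta-\gamma\rangle,\]
and all four roots have the same length.
\end{proof}

\begin{remark}
The proof shows that every component of $\Sing(X_w)$ is detected by a copy of $X_{3412}$ or $X_{4231}$ in a flag variety of type $A_3$ through $x$. This holds even if $w$ itself contains neither pattern, as in the last row of Table~\ref{tab:patterns}.
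\end{remark}

\begin{lemma}\label{lem:edge}
Let $\alpha\sim\beta$. Then there is a corner $(\zeta,\alpha,\beta)$. Consequently $|\alpha-\beta|^2$ is $2$ or $4$, that is, $\langle\alpha,\beta\rangle$ is $1$ or $0$.
\end{lemma}
\begin{proof}
Suppose that there is no such corner. Then $N[\alpha]\subseteq N[\beta]$, and the two sets are equal because the graph is regular. Choose a corner $(\alpha,\eta,\delta)$ and put $\eta'=\alpha+\delta-\eta$. Then $\beta$ is not adjacent to $\delta$, so it differs from $\eta$ and $\eta'$, and it is adjacent to both of them.

The corners $(\alpha,\eta,\delta)$ and $(\beta,\eta,\delta)$ show that $\alpha-\beta$ is orthogonal to $\delta-\eta=\eta'-\alpha$. In the same way it is orthogonal to $\delta-\eta'=\eta-\alpha$. Also $\eta-\alpha$ is orthogonal to $\eta'-\alpha$. Therefore
\[\langle\eta-\beta,\eta'-\beta\rangle=|\alpha-\beta|^2\neq0.\]
But $(\eta,\beta,\eta')$ is a corner, so this contradicts Lemma~\ref{lem:rectangle}.

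Given the corner $(\zeta,\alpha,\beta)$, we get $|\alpha-\beta|^2=|\zeta-\beta|^2-|\zeta-\alpha|^2\leq6-2$ from \eqref{eq:dist}.
\end{proof}

We call the edge $\alpha\sim\beta$ \emph{short} if $\alpha-\beta$ is a root, and \emph{long} if $\alpha$ and $\beta$ are orthogonal. By Lemma~\ref{lem:edge}, every edge is short or long. By Lemma~\ref{lem:rectangle} and \eqref{eq:dist}, at least one of the two edges of a corner is short.

\begin{lemma}\label{lem:long}
Let $\gamma_1,\ldots,\gamma_h\in\Gamma$ be pairwise joined by long edges, with $h\geq2$. Then there is a root $\rho$ with $\langle\rho,\gamma_i\rangle=\pm1$ for all $i$.
\end{lemma}
\begin{proof}
Choose a corner $(\zeta,\gamma_1,\gamma_2)$. Its edge $\zeta\sim\gamma_1$ is short, so $\rho=\zeta-\gamma_1$ is a root with $\langle\rho,\gamma_1\rangle=-1$, and $|\zeta-\gamma_2|^2=6$. Let $i\geq2$. Then $\zeta\neq\gamma_i$, since $\langle\zeta,\gamma_1\rangle=1$.

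If $\gamma_i$ is not adjacent to $\zeta$, then $(\zeta,\gamma_1,\gamma_i)$ is a corner. So $\rho$ is orthogonal to $\gamma_i-\gamma_1$, and $\langle\rho,\gamma_i\rangle=-1$. If $\gamma_i$ is adjacent to $\zeta$, then $i\geq3$ and $(\zeta,\gamma_i,\gamma_2)$ is a corner. So $|\zeta-\gamma_i|^2=6-4=2$, and $\langle\rho,\gamma_i\rangle=\langle\zeta,\gamma_i\rangle=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The set $x^{-1}\Gamma$ consists of positive roots. Call $\gamma\in\Gamma$ \emph{minimal} if $x^{-1}\gamma$ is a minimal element of $x^{-1}\Gamma$ in the root poset.

\begin{lemma}\label{lem:minimal}
Any two distinct minimal elements of $\Gamma$ are joined by a long edge.
\end{lemma}
\begin{proof}
Let $\alpha\neq\beta$ be minimal, and choose a shortest path from $\alpha$ to $\beta$. If it is not a single long edge, then it contains a short edge, because any two consecutive edges form a corner. Let $\rho$ be the corresponding step, which is a root.

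By Lemma~\ref{lem:rectangle}, interchanging two consecutive steps of a shortest path gives another shortest path in $\Gamma$. So we can make $\rho$ the first step, and we can also make it the last step. Thus $\alpha+\rho$ and $\beta-\rho$ both lie in $\Gamma$. If $x^{-1}\rho$ is negative, then $\alpha$ is not minimal. If it is positive, then $\beta$ is not minimal.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Suppose that $x^{-1}\Gamma$ contains $h$ roots with pairwise disjoint supports. Then $h\leq3$. In type $A$ we have $h\leq2$. In type $D_n$, if $h=3$ then $\alpha_{n-1},\alpha_n\in x^{-1}\Gamma$.
\end{proposition}
\begin{proof}
Assume $h\geq3$, and call the roots $\beta_1,\ldots,\beta_h$. Moving down in the root poset can only shrink supports, so we may assume that each $x\beta_i$ is minimal. By Lemmas~\ref{lem:minimal} and~\ref{lem:long}, the $\beta_i$ are pairwise orthogonal and there is a root $\rho$ with $\langle\rho,\beta_i\rangle=\pm1$ for all $i$.

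Suppose that $h\geq4$. The orthogonal projection of $\rho$ to the span of $\beta_1,\ldots,\beta_4$ is $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$. It has squared length $2$, so it equals $\rho$. Since the supports are disjoint, all coefficients of $\beta_1$ in the basis of simple roots must be even. Then $\beta_1/2$ is a vector of squared length $1/2$ in the root lattice, which is impossible. So $h=3$.

In types $A$ and $D$, the root $\rho$ involves only two of the coordinates $e_k$. Hence two of $\beta_1,\beta_2,\beta_3$ share a coordinate. In type $A$ this cannot happen for orthogonal roots. In type $D_n$ the two roots must be $e_k-e_l$ and $e_k+e_l$ with $k<l$. If $k\leq n-2$, both supports contain $\alpha_k$. So the two roots are $\alpha_{n-1}$ and $\alpha_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The supports of the roots in $x^{-1}\Gamma$ are subtrees of the Dynkin diagram, which is a forest. We apply the usual greedy procedure to meet all of them. Choose a base vertex in each component of the diagram, and call the vertex of a subtree nearest to the base vertex its top. Among our subtrees, choose one whose top $i$ is farthest from its base vertex. Every subtree of the family that meets the chosen one contains $i$. Record $i$, discard all subtrees that contain $i$, and repeat.

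The recorded vertices form a set $H$ that meets every support, and the chosen subtrees are pairwise disjoint. By Proposition~\ref{prop:disjoint}, $|H|\leq3$, and $|H|\leq2$ in type $A$. For $\omega=\sum_{i\in H}\omega_i$ and $\gamma\in\Gamma$ we have $\langle x\omega,\gamma\rangle=\langle\omega,x^{-1}\gamma\rangle>0$. Lemma~\ref{lem:top} now gives $x=m_w(x\omega)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $w=s_2s_1s_3s_4s_2\in W(D_4)$. The Bott--Samelson resolution of $X_w$ is an isomorphism away from $X_{s_2}$, and $\exc(s_2,w)=6-4>0$. So $\Sing(X_w)=X_{s_2}$. Applied to $\lambda=\omega_1+\omega_3+\omega_4$, the deletion rule removes the three middle letters and returns $s_2*s_2=s_2$. Now let $\omega$ be a dominant weight that does not involve $\omega_i$ for some $i\in\{1,3,4\}$. Then $s_2<s_2s_i\leq w$ and $s_2s_i\omega=s_2\omega$, so $m_w(s_2\omega)\neq s_2$. Thus three fundamental weights are needed.
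\end{example}

\section{Even orthogonal flag varieties}\label{sec:D}
We prove Theorem~\ref{thm:D} in Section~\ref{sub:proofD} and Corollary~\ref{cor:formula} in Section~\ref{sub:algorithm}.

\subsection{Proof of Theorem~\ref{thm:D}}\label{sub:proofD}
We keep a critical pair $(x,w)$ and its graph. To compare $x$ with $w$, we step from $x$ to a smooth point. Fix a root $\gamma\in\Gamma$ of smallest height, and put $y=s_\gamma x$. The next two lemmas hold in every simply laced type.

\begin{lemma}\label{lem:transport}
We have $\Gamma(y,w)=\{s_\gamma\beta : \beta\sim\gamma\}$. Here $s_\gamma\beta=\beta-\gamma$ if the edge is short, and $s_\gamma\beta=\beta$ if it is long.
\end{lemma}
\begin{proof}
Since $y>x$, the slice $Y_{y,w}$ is smooth. By (S3), $|\Gamma(y,w)|=\ell(w)-\ell(y)\leq d-1$. As $\gamma$ has $d-1$ neighbors, it suffices to show that $s_\gamma\beta\in\Gamma(y,w)$ whenever $\beta\sim\gamma$.

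The root $s_\gamma\beta$ is positive, by the choice of $\gamma$ when the edge is short. Also $y^{-1}s_\gamma\beta=x^{-1}\beta$ is positive, so $s_\gamma\beta\in A_y$. Let $E$ be spanned by $\beta$ and $\gamma$. The point $s_{s_\gamma\beta}\,y=s_\gamma s_\beta x$ lies in $G_Ex$, so it remains to show that $G_Ex\subseteq X_w$.

Write $Y^E(\gamma)=Y_{x_E,w'}$. Then $w'$ lies above both $s_\gamma x_E$ and $s_\beta x_E$, and we must show that $w'$ is the longest element of $W(\Phi\cap E)$. If the edge is long, then $\Phi\cap E$ has type $A_1\times A_1$ and $x_E=\id$, so this is clear. If it is short, then $\Phi\cap E$ has type $A_2$, with simple roots $\gamma$ and $\rho=\beta-\gamma$. Since $\beta,\gamma\in A_x$, the element $x_E$ is $\id$ or $s_\rho$. In the first case $s_\beta x_E$ is the longest element. In the second case $s_\gamma x_E$ and $s_\beta x_E$ are the two elements of length two, and only the longest element lies above both.
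\end{proof}

\begin{lemma}\label{lem:weight}
For every dominant weight $\omega$, the difference $y\omega-w\omega$ is a sum of elements of $\Gamma(y,w)$, with repetitions allowed.
\end{lemma}
\begin{proof}
Map $G/B$ to the projective space of the irreducible representation with highest weight $\omega$. For $u\in W$, let $p_u$ be the coordinate dual to the extremal weight vector of weight $u\omega$. It vanishes nowhere on $BuB/B$ and nowhere on $\Omega_u$. So $p_w/p_y$ is a regular function on $Y_{y,w}$ of weight $y\omega-w\omega$. It is nonzero, because $Y_{y,w}$ meets $BwB/B$. By (S3), it is a polynomial in the $z_\beta$ with $\beta\in\Gamma(y,w)$. Any monomial of this polynomial gives the required sum.
\end{proof}

Now let $\Phi$ have type $D_n$. The \emph{indices} of a root $\pm e_k\pm e_l$ are $k$ and $l$. Let $L$ be the set of neighbors of $\gamma$ that have no index in common with $\gamma$. They are joined to $\gamma$ by long edges. Any other root joined to $\gamma$ by a long edge has the same two indices as $\gamma$.

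\begin{lemma}\label{lem:star}
At least one of the following holds.
\begin{enumerate}
\item The roots in $L$ involve at most three indices in total.
\item There is an index $k$ such that $e_k$ occurs in every root of $L$, always with the same sign.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta\neq\beta'$ lie in $L$. They are adjacent, since a corner cannot have two long edges. So $\langle\beta,\beta'\rangle\geq0$ by Lemma~\ref{lem:edge}. Suppose that they have no common index. Then $\gamma,\beta,\beta'$ are pairwise joined by long edges, and Lemma~\ref{lem:long} gives a root that shares an index with each of them. This is impossible, because their index pairs are disjoint.

So the index pairs of the roots in $L$ intersect pairwise. If (1) fails, they all contain one index $k$, and at least three other indices occur. Two roots of $L$ with different index pairs have nonnegative inner product, so $e_k$ has the same sign in both. Two roots with the same index pair can each be compared with a third root. This gives (2).
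\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
(1) Let $H$ be the set constructed in the proof of Theorem~\ref{thm:main}. If $|H|=3$, then $\alpha_{n-1},\alpha_n\in x^{-1}\Gamma$ by Proposition~\ref{prop:disjoint}, so $H$ contains both $n-1$ and $n$. We have $\eps_j=\omega_j$ for $j\leq n-2$, and $\eps_{n-1}=\omega_{n-1}+\omega_n$. So in all cases there are $p\leq q\leq n-1$ such that $\eps_p+\eps_q$ involves every $\omega_i$ with $i\in H$. Lemma~\ref{lem:top} applies to this weight.

(2) Put $\mu=y\eps_j-w\eps_j$. Its coordinates lie between $-2$ and $2$. The vector $x\eps_j-y\eps_j$ is a multiple of $\gamma$. So it suffices to show that $\mu$ has at most seven nonzero coordinates outside the two indices of $\gamma$.

By Lemmas~\ref{lem:transport} and~\ref{lem:weight}, we can write
\[\mu=(\rho_1+\cdots+\rho_r)+(\beta_1+\cdots+\beta_m)+\nu.\]
Here each $\rho_i$ is a root with $\langle\rho_i,\gamma\rangle=-1$, and each $\beta_i$ lies in $L$. The vector $\nu$ is orthogonal to $\gamma$ and involves only the indices of $\gamma$. Pairing with $\gamma$ gives
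\[r=-\langle\mu,\gamma\rangle\leq4.\]
Each $\rho_i$ has exactly one index that is not an index of $\gamma$.

In case (1) of Lemma~\ref{lem:star}, the number of coordinates in question is therefore at most $r+3\leq7$. In case (2), let $r_k$ be the number of $i$ such that $\rho_i$ has $k$ as an index. The $k$th coordinate of $\mu$ has absolute value at least $m-r_k$, so $m\leq r_k+2$. Apart from $k$ and the indices of $\gamma$, the $\rho_i$ involve at most $r-r_k$ indices, and the $\beta_i$ involve at most $m$. Counting $k$ as well, we get at most
\[1+(r-r_k)+m\leq r+3\leq7\]
coordinates.
\end{proof}

\subsection{Computing the singular locus}\label{sub:algorithm}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
If $m\leq w$ has positive excess, then $X_w$ is singular at $m$ by (S1) and (S3). The singular locus is closed and $B$-stable, so it contains $X_m$. Conversely, let $X_x$ be a component of $\Sing(X_w)$. By Theorem~\ref{thm:D}, $x=m_w(\lambda)$ for some $\lambda\in\Lambda(w)$, and $x$ has positive excess by \eqref{eq:excess}. This proves the formula. The same argument, with Theorem~\ref{thm:main} in place of Theorem~\ref{thm:D}, proves the formula for all simply laced types stated after the corollary.

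There are $O(n\cdot n^9)$ choices for each of the two summands of an element of $\Lambda(w)$, so $|\Lambda(w)|=O(n^{20})$. For each $\lambda$, the deletion rule finds $m_w(\lambda)$ in one pass through a reduced word, which has at most $n(n-1)$ letters. By \eqref{eq:lift}, two elements can also be compared in the Bruhat order in one pass through a reduced word. The excess is computed by at most $n(n-1)$ such comparisons. Finally, we keep the Bruhat-maximal elements among the $m_w(\lambda)$ of positive excess. These index the irreducible components, and every step takes time polynomial in $n$.
\end{proof}

\begin{remark}
A Schubert variety in a partial flag variety $G/P$ pulls back to a Schubert variety in $G/B$ under a smooth map with irreducible fibers. So our results also locate its singular components. By Peterson's theorem \cite{CK1}, smoothness and rational smoothness agree in simply laced types. Hence Corollary~\ref{cor:formula} also lists, in polynomial time, the maximal $x\leq w$ in $W(D_n)$ whose Kazhdan--Lusztig polynomial $P_{x,w}$ is different from $1$.
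\end{remark}

\end{document}
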